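# Perimeter law for the non-local parity of Bose-Hubbard Mott insulators at every integer filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum gas microscopes measure the parity of the atom number in an extended region. In two and more dimensions, this correlator is expected to decay with the perimeter of the region in a Mott insulator, and with an additional logarithm in a superfluid. Here we prove the perimeter law for one half of a periodic Bose-Hubbard lattice, in every dimension $d\ge2$ and at every integer filling. We assume only a spectral gap, so the result covers the whole Mott phase. The proof rests on an exact property that holds at all couplings: the atom number in the half system is a mixture of symmetric binomial distributions, and its parity is a non-crossing probability in a loop model. We also show that phase stiffness, in a precisely stated form, forces a decay at least as fast as $\exp(-cL^{d-1}\ln L)$.

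## 1 Introduction

Site-resolved imaging of ultracold atoms has made non-local correlation functions measurable. The basic example is the product of on-site parities in the Bose-Hubbard model

$$H=-J\sum_{\langle x,y\rangle}(a_x^\dagger a_y+a_y^\dagger a_x)+\frac U2\sum_x n_x(n_x-1),\qquad J,U>0. \tag{1}$$

In one dimension, this product was proposed as an order parameter for the Mott insulator by Berg et al. [3] and measured by Endres et al. [1,2]. Ref. [1] supports the order by the first-order result $1-16(J/U)^2$ and by numerics. For two dimensions, it notes a perimeter law at first order in $J/U$, and anticipates that a logarithmic enhancement distinguishes the superfluid.

Rath et al. [4] derived these two scalings in a Gaussian approximation and from a duality for the large-filling rotor model. Fractional versions of this "brane parity" were introduced later [5,6]. The scalings have been seen in quantum Monte Carlo simulations [6,7], the dependence on the phase angle has been studied [8], and the brane parity has been measured [9,10]. To our knowledge, the perimeter law has not been proved for Eq. (1) across the Mott phase. A gap alone is known to control a suitably dressed operator [11]. The measured operator, however, is an alternating sum, in which cancellations must be excluded.

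Here we exclude them for the half system, the geometry simulated in Ref. [6]. We state the results in Sec. 2 and derive a loop description of the counting statistics in Sec. 3. In Sec. 4 we use it to bound the parity from below in the Mott phase. In Sec. 5 we prove upper bounds for both phases.

Several tools are borrowed. Symmetric and antisymmetric combinations of two copies go back to Ginibre [12] and were applied to Eq. (1) by Miyao [13]. Folding along a mirror is familiar from Messager–Miracle-Solé inequalities [14,15]. Loops with crosses and bars were developed for spin systems [16–18], where transverse fields cut the loops [19]. The entropy argument of Sec. 5 is in the spirit of Otto and Villani [20].

## 2 Introduction to the observable and results

### 2.1 Geometry and parity operator

Let $\Lambda=(\mathbb Z/2L\mathbb Z)^d$ with $d\ge2$ and $L\ge3$. It holds $N=\bar n|\Lambda|$ atoms, where $\bar n\ge1$ is an integer. The ground state $\psi$, with energy $E$, is unique and positive by the Perron–Frobenius theorem.

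Let $A=\{x:1\le x_1\le L\}$. The mirror image of $x\in A$ is $\bar x=(1-x_1,x_2,\dots,x_d)$, and its depth is $\rho(x)=\min(x_1-1,L-x_1)$. The boundary $\partial A=\{\rho=0\}$ has

$$S=2(2L)^{d-1}$$

sites. The bonds leaving $A$ are exactly the bonds $x\bar x$ with $x\in\partial A$. We study

$$G(\theta)=\langle e^{i\theta Q}\rangle,\qquad Q=\sum_{x\in A}(n_x-\bar n),\qquad \mathcal P=G(\pi).$$

Since $|A|$ is even, $\mathcal P$ is the expected product of on-site parities called $\mathcal O_p^2(A)$ in Ref. [1]. We also need the coherence between mirror sites,

$$B_x=a_x^\dagger a_{\bar x}+a_{\bar x}^\dagger a_x,\qquad B^{(r)}=\sum_{x\in A,\ \rho(x)<r}B_x .$$

Positive constants $c,C$ may change from line to line. They depend on $d,\bar n,J,U$ and on the constants in the hypotheses below, but never on $L$.

### 2.2 Counting statistics

**Theorem 1.** *For all $J,U>0$ there are probabilities $p_0,\dots,p_{N/2}$ with $p_0>0$ such that*

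$$G(\theta)=\sum_kp_k\cos^{2k}(\theta/2). \tag{2}$$

*In particular, $G$ is positive and decreasing on $[0,\pi]$, $\mathcal P=p_0$, and $G(\theta)\ge|\cos(\theta/2)|^{4\langle Q^2\rangle}$.*

Thus $Q+k$ is the number of heads in $2k$ fair coin tosses, with $k$ drawn from $p_k$.

### 2.3 Mott insulator

We call the system a *Mott insulator* if there are $\mu$ and $\Delta>0$ with the following property. For all large $L$, $\psi$ is the unique ground state of $K=H-\mu\sum_xn_x$ on Fock space, and the gap above it is at least $\Delta$. This is known to hold for small $J/U$ [22], but we assume no smallness.

**Theorem 2.** *In a Mott insulator, for all large $L$,*

$$e^{-CS}\le\mathcal P\le e^{-cS}.$$

By Theorem 1, the lower bound holds for $G(\theta)$ at every angle.

### 2.4 Superfluid

We call the system *stiff* if there are $\alpha,\kappa,r_0>0$ such that, for all large $L$, all integers $r_0\le r\le L/2$ and all normalized $N$-atom states $\chi$,

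$$\langle B^{(r)}\rangle_\chi\le\alpha rS\quad\Longrightarrow\quad\langle H\rangle_\chi-E\ge\kappa S/r. \tag{3}$$

This is the behaviour expected of a superfluid. There $\langle B^{(r)}\rangle\propto rS$, and destroying this coherence requires a phase gradient of order $1/r$ in a volume $rS$. We use Eq. (3) as a hypothesis and do not prove it.

**Theorem 3.** *If the system is stiff, then $0<\mathcal P\le e^{-cS\ln L}$ for all large $L$.*

## 3 Loop description of the counting statistics

### 3.1 Folding the lattice

We label the atoms and identify the sites $x$ and $\bar x$ with the states $|x,\uparrow\rangle$ and $|x,\downarrow\rangle$. The folded occupation is $\nu_x=n_x+n_{\bar x}$. Hopping across the mirror becomes the field $-J1_{\partial A}\sigma^x$, and $Q=\frac12\sum_i\sigma_i^z$.

We introduce two *colours*,

$$u=\frac{\uparrow+\downarrow}{\sqrt2},\qquad v=\frac{\uparrow-\downarrow}{i\sqrt2}.$$

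In this basis $\sigma^x=|u\rangle\langle u|-|v\rangle\langle v|$, and $\sigma^y$ exchanges the colours. The operator $R_\theta=e^{i\theta\sigma^z/2}$ is a real rotation, with $R_\theta u=\cos(\theta/2)u-\sin(\theta/2)v$. Furthermore,

$$s=uu+vv=\uparrow\downarrow+\downarrow\uparrow .$$

Let $D_{ij}=|s\rangle\langle s|$, and let $T_{ij}$ exchange the spins of atoms $i$ and $j$. Two bosons on the same folded site have a symmetric spin state. On such states $T_{ij}=1$, and the projector onto equal $\sigma^z$ is $1-D_{ij}/2$. On bosonic states, $H$ therefore equals

$$H'=V-J\sum_ih_i-2J\sum_i1_{\partial A}(x_i)|u\rangle\langle u|_i-\frac U2\sum_{i<j}\delta_{x_ix_j}(D_{ij}+T_{ij}), \tag{4}$$

$$V=J\sum_i1_{\partial A}(x_i)+\frac{3U}2\sum_{i<j}\delta_{x_ix_j}.$$

Here $h_i$ is the adjacency matrix of $A$ acting on atom $i$. The operator $H'$ commutes with permutations of the atoms. Apart from $V$, all its terms have non-positive entries in the colour basis.

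### 3.2 World lines, loops and arcs

Let $\Omega=(\sum_{x\in A}|x,u\rangle)^{\otimes N}$. This is the constant wave function on $\Lambda^N$, so the normalized vector $e^{-\beta H}\Omega$ tends to $\psi$ as $\beta\to\infty$.

We expand $Z=\langle\Omega|e^{-2\beta H'}|\Omega\rangle$ in the last three terms of Eq. (4). A configuration $\omega$ consists of $N$ world lines in $A\times[-\beta,\beta]$ with four kinds of events:

- *hops* to a neighbouring site, with weight $J$;
- *marks* on an atom in $\partial A$, with weight $2J$;
- *bars* ($D_{ij}$) between two atoms on the same site, with weight $U/2$;
- *crosses* ($T_{ij}$) between two atoms on the same site, with weight $U/2$.

The weight $w(\omega)$ is the product of these factors and $e^{-\int V dt}$. The event times are integrated with Lebesgue measure.

We cut the world lines at marks, bars and crosses. At a bar we join the two earlier ends, and also the two later ends. At a cross we join each earlier end to the later end of the other atom. The resulting curves are closed *loops* and open *arcs*. Arcs end at marks or at $t=\pm\beta$.

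The matrix elements in Eq. (4) require the colour to be constant along each curve and equal to $u$ on arcs. Hence $Z=\int d\omega\,w(\omega)2^{\#\text{loops}}$. We write $\mathbb P$ and $\mathbb E$ for the resulting probability and expectation on coloured configurations.

### 3.3 Proof of Theorem 1

Insert $e^{i\theta Q}=R_\theta^{\otimes N}$ at $t=0$. A curve acquires $R_\theta$ when it crosses $t=0$ upwards and $R_\theta^T=R_\theta^{-1}$ when it crosses downwards. These crossings alternate. Loops, and arcs with both ends on the same side of $t=0$, therefore keep their weight.

An arc with ends on opposite sides is called *spanning*. It acquires the factor $\langle u|R_\theta|u\rangle=\cos(\theta/2)$. There are $N$ crossings in total, and only spanning arcs contribute an odd number of them. Since $N$ is even, the number of spanning arcs is an even number $2k$. Thus

$$G_\beta(\theta):=Z^{-1}\langle\Omega|e^{-\beta H}e^{i\theta Q}e^{-\beta H}|\Omega\rangle=\mathbb E\cos^{2k}(\theta/2).$$

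Letting $\beta\to\infty$ gives Eq. (2). Expanding in $\theta$ gives $\sum_k kp_k=2\langle Q^2\rangle$, and Jensen's inequality gives the stated lower bound.

Let $\mathcal C$ be the set of lists $\xi$ of positions and colours with an even number of $v$'s. The off-diagonal entries of $H'$ preserve and connect $\mathcal C$, and $\Omega$ is non-negative and supported on $\mathcal C$. The amplitudes $\phi(\xi)$ of $\psi$ are therefore strictly positive on $\mathcal C$ and zero elsewhere.

Now $R_\pi$ maps $u\to-v$ and $v\to u$, and the number of $u$'s is even. So $e^{i\pi Q}$ acts as the exchange $\xi\to\xi^*$ of all colours, and

$$\mathcal P=\sum_{\xi\in\mathcal C}\phi(\xi)\phi(\xi^*)>0. \tag{5}$$

This completes the proof. ∎

## 4 Lower bound on the parity in the Mott insulator

The parity is the probability that no arc spans $t=0$. We show that all spanning arcs can be removed by a modification whose mean cost is of order $S$.

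### 4.1 Ground-state estimates

**Occupation numbers.** Let $F_p=\langle a_x^{\dagger p}a_x^p\rangle$. A ground state of $K$ satisfies $\langle O^\dagger[K,O]\rangle\ge0$. With $O=a_x^p$ this gives

$$UF_{p+1}\le|\mu|F_p+J\sum_{y\sim x}\langle a_x^{\dagger p}a_x^{p-1}a_y\rangle .$$

Write $(n)_p$ for the falling factorial. We have $(n_x)_{p-1}n_y\le(n_x)_{p-1}n_x+(n_y)_{p-1}n_y$. By translation invariance, $\|a_x^{p-1}a_y\psi\|^2\le2F_p+2(p-1)F_{p-1}$.

The Cauchy–Schwarz inequality then gives $F_{p+1}\le C(F_p+pF_{p-1})$. Hence $F_p\le C^pp!$ and $\langle e^{cn_x}\rangle\le2$.

**Coherence.** We use the clustering theorem of Kuwahara and Saito (Ref. [21], Corollary 2 of the supplement). Consider a Bose-Hubbard Hamiltonian with a unique ground state and gap $\Delta$, and suppose that $\langle e^{cn_x}\rangle$ is uniformly bounded. Let $O_x,O_y$ be bounded operators at distance $R$ that create a bounded number of bosons. Then their connected correlation is at most $C\|O_x\|\|O_y\|\exp(-c\sqrt{R/\ln R})$.

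We apply this to $a_x^\dagger$ and $a_{\bar x}$, truncated to occupations at most $R=2\rho(x)+1$. The norms are at most $\sqrt R$, the truncation error is exponentially small, and the one-point functions vanish. In particular,

$$\langle B_x\rangle\le C(1+\rho(x))^{-4}. \tag{6}$$

**Empty regions.** For $I\subset A$, let $N_I=\sum_{x\in I}\nu_x$. The gap gives

$$\operatorname{Var}N_I\le\frac{\langle[N_I,[H,N_I]]\rangle}{2\Delta}\le\frac{4dJ\bar n|I|}{\Delta}.$$

Since $\langle N_I\rangle=2\bar n|I|$, Chebyshev's inequality yields

$$\operatorname{Prob}(N_I=0)\le C/|I|. \tag{7}$$

**Translation to world lines.** At fixed $L$ we take $\beta$ so large that these bounds hold under $\mathbb P$ for $0\le t\le1$, with larger constants.

Call an atom *active* if it lies on an arc at $t=0$. Loops cross $t=0$ an even number of times, so the number of active atoms is even. Let $z_x$ be their number at $x$.

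The operator $B_x$ counts $u$'s minus $v$'s at $x$. Arcs have colour $u$, while loops take both colours with equal probability. Thus $\mathbb Ez_x\to\langle B_x\rangle$, and

$$\mathbb Ez_x\le C(1+\rho(x))^{-4}. \tag{8}$$

Let $\tau_i$ be the time of the first event of atom $i$ after $t=0$, capped at $1$. As $\beta\to\infty$, the mean rate of events at $x$ tends to the expectation of the corresponding terms in Eq. (4). This is at most $C\langle\nu_x^2\rangle\le C$. So the mean number of atoms at $x$ with $\tau_i<\tau$ is at most $C\tau$, and

$$\mathbb E\sum_{i:\,x_i(0)=x}\tau_i^{-1/2}\le C. \tag{9}$$

### 4.2 Removal of the spanning arcs

Call a colouring *twisted* if it is constant along curves, equals $u$ at arc ends with $t<0$, and equals $v$ at arc ends with $t>0$. A configuration has $2^{\#\text{loops}}$ twisted colourings if no arc spans, and none otherwise. Hence $G_\beta(\pi)=\tilde Z/Z$, where $\tilde Z$ is the total weight of twisted coloured configurations. We now map ordinary coloured configurations to twisted ones.

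**Choice of atoms.** Fix a self-avoiding path $\Gamma$ in $A$. It visits all sites with $x_1=1$, crosses $A$ along a straight line, and then visits all sites with $x_1=L$. Since $d\ge2$, we have $|\Gamma|\le2S$. An atom is *selected* if it is active or lies on $\Gamma$ at $t=0$.

Assign every site of $A$ to a nearest site $y\in\partial A$. Let $D_y$ be the largest depth of a selected atom that is off $\Gamma$ and assigned to $y$, with $D_y=0$ if there is none. Let $W$ be the walk that follows $\Gamma$ and makes, at each $y$, a straight detour to depth $D_y$ and back. It visits each site at most twice.

List the selected atoms as $i_1,\dots,i_M$ in the order in which $W$ first reaches them. Let $W_m$ be the part of $W$ from $i_m$ to $i_{m+1}$, and let $\ell_m$ be its number of steps. Each site lies on at most four of the $W_m$ with $\ell_m\ge1$.

**Choice of times.** Put $\delta_m=\min(\tau_{i_m},\tau_{i_{m+1}})$. Let $b_m$ be the largest number $2^{-n}$ with $n\equiv m\pmod 2$ and $2b_m\le\delta_m$. Then $b_m\ge\delta_m/8$, and the intervals $(b_m,2b_m)$ are disjoint for consecutive $m$.

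**The modification.** First give colour $v$ to the part of every arc at $t>0$. All rules of a twisted colouring are now satisfied, except that each active atom jumps from $u$ to $v$ at $t=0$.

To remove these jumps, consider each $m$ for which $i_1,\dots,i_m$ contain an odd number of active atoms. For such $m$, insert the following $\lambda_m=2\ell_m+1$ events, at arbitrary ordered times in $(b_m,2b_m)$:

1. Atom $i_m$ hops along $W_m$ to the site of $i_{m+1}$.
2. Both atoms reverse their colours. This is done by a bar if their colours agree and by a cross if they differ.
3. Atom $i_m$ hops back along $W_m$.

Every atom now keeps its colour across $t=0$. Because the number of active atoms is even, an active atom is reversed once, and any other atom is reversed twice or not at all. Each atom therefore has the required colour by its time $\tau_i$. The result $\omega'$ is a twisted coloured configuration.

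**Change of weight.** An atom travelling through $x$ raises $V$ by at most $J+\frac{3U}2(4+\nu_x(t))$, where $\nu_x(t)$ refers to $\omega$. Thus

$$\frac{w(\omega')}{w(\omega)}\ge e^{-Y}{\prod_m}'\,\frac U2J^{2\ell_m},\qquad Y=C\sum_{x\in W}\Big(1+\int_0^1\nu_x(t)\,dt\Big). \tag{10}$$

The prime restricts the product to those $m$ for which events were inserted.

**Multiplicity.** Let $e_i$ be the number of inserted events involving atom $i$. They are its first $e_i$ events after $t=0$. So $\omega'$ and $e=(e_i)$ determine both $\omega$ and the inserted times.

They also determine the original colouring. Arcs had colour $u$. A loop that reaches $t<0$ has kept its colour there, and all other loops are untouched.

Put $\eta_x=\frac12$ on $\Gamma$ and $\eta_x=\frac12(1+\rho(x))^{-2}$ elsewhere. Define a probability distribution for $e$ by

$$q(e)=\prod_iq_{x_i(0)}(e_i),\qquad q_x(0)=1-\eta_x,\qquad q_x(n)=\eta_x2^{-n}\quad(n\ge1).$$

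It depends only on the positions at $t=0$, which the modification does not change.

We insert $1=\sum_eq(e)$ into $\tilde Z$ and keep only the pairs $(\omega',e)$ produced above. The change of variables from $\omega$ and the inserted times to $(\omega',e)$ is injective and preserves Lebesgue measure. Integrating over the inserted times gives

$$G_\beta(\pi)\ge\mathbb E\Big[q(e)\,e^{-Y}{\prod_m}'\,\frac U2J^{2\ell_m}\frac{b_m^{\lambda_m}}{\lambda_m!}\Big]. \tag{11}$$

### 4.3 Cost of the modification

We apply Jensen's inequality to Eq. (11). We use $\sum_ie_i\le2\sum_m'\lambda_m$ and

$$\lambda\ln(1/\delta)\le4\lambda\ln\lambda+4\delta^{-1/4},$$

which follows from $\ln t\le t$ at $t=\delta^{-1/4}/\lambda$. The result is

$$-\ln G_\beta(\pi)\le C\,\mathbb E\Big[\sum_x\eta_x\nu_x(0)+\sum_{i\text{ selected}}\Big(\ln\frac1{\eta_{x_i(0)}}+\tau_i^{-1/4}\Big)+Y+\sum_m\ell_m\ln(1+\ell_m)\Big]. \tag{12}$$

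Each of the four terms has mean at most $CS$. Throughout, recall that $A$ has at most $S$ sites at each depth.

*First term.* Its mean is at most $C\sum_x\eta_x\le CS$.

*Second term.* A site of $\Gamma$ contributes at most $C$, by Eq. (9). For any other site, Eqs. (8) and (9) and the Cauchy–Schwarz inequality give the bound $C(1+\rho(x))^{-2}$. This is summable over the depth.

*Third term.* For $x\notin\Gamma$, summing Eq. (8) over the deeper sites gives $\mathbb P(x\in W)\le C(1+\rho(x))^{-3}$. Hence $\mathbb EY\le C\sum_x\mathbb P(x\in W)^{1/2}\le CS$.

*Fourth term.* Every detour has a selected atom at its tip. So $W_m$ consists of at most three pieces: part of a detour, a stretch of $\Gamma$, and part of another detour. Up to a constant factor, we may sum $\ell\ln(1+\ell)$ over the pieces separately.

The detour at $y$ contributes at most $2D_y\ln(1+D_y)$. By Eq. (8), its mean is at most $C\sum_rr\ln(1+r)(1+r)^{-4}<\infty$.

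The stretches contribute $\sum_\gamma\ln(1+g_\gamma)$. Here $\gamma$ runs over the steps of $\Gamma$, and $g_\gamma$ is the length of the stretch containing $\gamma$, or zero if there is none. The interior of a stretch is empty at $t=0$. If $g_\gamma\ge2n+1$, then $n$ consecutive sites on one side of $\gamma$ are empty. By Eq. (7), this has probability at most $C/n$. Hence $\mathbb E\ln(1+g_\gamma)\le C$.

Letting $\beta\to\infty$ in Eq. (12) gives $\mathcal P\ge e^{-CS}$. ∎

## 5 Upper bounds on the parity

### 5.1 Parity as a relative entropy

Write $\mathcal P=e^{-S\Phi}$. We show that a small $\Phi$ produces states of low energy that have little coherence across the mirror. No gap is assumed in this subsection.

**Local occupation bound.** Let $\chi$ be an $N$-atom state with excess energy $\varepsilon=\langle H\rangle_\chi-E$. Let $\Lambda_j$ consist of the sites of depth at most $j$ and their mirror images, and let $N_{\Lambda_j}$ be their atom number. We claim that

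$$u_j:=\sum_{x\in\Lambda_j}\langle n_x^2\rangle_\chi\le C\big(\varepsilon+(j+1)S\big). \tag{13}$$

Let $E(M)$ be the $M$-atom ground-state energy. By the Perron–Frobenius theorem, trial states need not be symmetrized. Adding one atom in the constant orbital shows that $E(M+1)\le E(M)+U\bar n$ for $M<N$. The terms of $H$ that do not touch $\Lambda_j$ are therefore bounded below by $E-U\bar nN_{\Lambda_j}$.

The hopping terms that touch $\Lambda_j$ are bounded below by $-2dJN_{\Lambda_{j+1}}$. It follows that

$$u_j\le C\varepsilon+C\langle N_{\Lambda_{j+1}}\rangle_\chi\le C\varepsilon+\tfrac12u_{j+1}+C(j+2)S.$$

Iterating this inequality gives Eq. (13).

**Entropy dissipation.** For $\xi\ne\xi'$ in $\mathcal C$, put $h(\xi,\xi')=-H'(\xi,\xi')\ge0$. Consider the Markov chain with jump rates $h(\xi,\xi')\phi(\xi')/\phi(\xi)$. It is reversible with respect to $\phi^2$. Its Dirichlet form is

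$$\mathcal E(f,g)=\tfrac12\sum_{\xi\ne\xi'}h\,\phi\phi'(f-f')(g-g')=\langle f\phi|H'-E|g\phi\rangle,$$

where primes denote values at $\xi'$.

Start the chain from the distribution $\phi(\xi)\phi(\xi^*)/\mathcal P$, which is normalized by Eq. (5). Write the distribution at time $t$ as $f_t\phi^2$. The initial distribution is invariant under $\xi\to\xi^*$, while $\ln[\phi(\xi^*)/\phi(\xi)]$ is odd. Therefore

$$\sum_\xi\phi^2f_0\ln f_0=-\ln\mathcal P=S\Phi .$$

The vector $\chi_t=\phi\sqrt{f_t}$ is a normalized bosonic state with excess energy $\varepsilon(t)=\mathcal E(\sqrt{f_t},\sqrt{f_t})$. The relative entropy is non-negative and decreases at the rate $\mathcal E(f_t,\ln f_t)\ge4\varepsilon(t)$. Hence

$$\int_0^\infty\varepsilon(t)\,dt\le S\Phi/4. \tag{14}$$

**Growth of coherence.** The operator $B=B^{(r)}$ is diagonal in the colour basis and odd under $\xi\to\xi^*$. So $\langle B\rangle_{\chi_0}=0$, and $\frac d{dt}\langle B\rangle_{\chi_t}=-\mathcal E(f_t,B)$.

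A jump changes $B$ by at most $4$. We apply the Cauchy–Schwarz inequality and the identity $(\sqrt f+\sqrt{f'})^2=(\sqrt f-\sqrt{f'})^2+4\sqrt{ff'}$ to obtain

$$\mathcal E(f_t,B)^2\le16\,\varepsilon\Big(\varepsilon+2\sum_{B\ne B'}h\,\chi_t\chi_t'\Big).$$

Only hops and bars within depth $r$ change $B$. Using $2\chi\chi'\le\chi^2+\chi'^2$ and Eq. (13), the last sum is at most

$$C\sum_{\rho(x)\le r}\langle\nu_x^2\rangle_{\chi_t}\le C(\varepsilon+rS).$$

We integrate over time and use Eq. (14). This gives

$$\langle B^{(r)}\rangle_{\chi_t}\le C_0S\big(\Phi+\sqrt r\,y(t)\big),\qquad y(t)=\int_0^t\sqrt{\varepsilon(t')/S}\,dt'. \tag{15}$$

### 5.2 Proof of Theorem 3

We may assume $\Phi\le\ln L$, since otherwise there is nothing to prove. Put

$$r_1=\max(1,\,r_0,\,2C_0\alpha^{-1}\ln L),\qquad R(t)=(2C_0y(t)/\alpha)^2 .$$

Let $r$ be an integer with $\max(r_1,R(t))\le r\le L/2$. Then Eq. (15) gives $\langle B^{(r)}\rangle_{\chi_t}\le\alpha rS$, and Eq. (3) gives $\dot y^2\ge\kappa/r$. In particular, $R$ reaches $L/2-1$ in finite time.

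While $r_1\le R\le L/2-1$, we choose $r=\lceil R\rceil\le2R$ and find $\dot y\ge c/y$. By Eq. (14),

$$\frac\Phi4\ge\int\dot y^2\,dt\ge c\int\frac{dy}y=\frac c2\ln\frac{L/2-1}{r_1}.$$

Since $r_1\le C\ln L$, the right-hand side is at least a constant times $\ln L$ for large $L$. ∎

### 5.3 Upper bound in Theorem 2

Let $K'=K+\frac J2B^{(1)}$, in which the bonds across the mirror are halved. Let $\zeta$ be a positive ground state of $K'$ with definite atom number. As in Sec. 3.3, $\zeta$ is also non-negative in the colour basis. We first show that $\langle B^{(1)}\rangle_\zeta\ge bS$ for some $b>0$. Until this is done, brackets refer to $\zeta$, and $J_{xy}\in\{J,J/2\}$ are the hopping amplitudes of $K'$.

**Density at the boundary.** The inequality $\langle a_x^\dagger[K',a_x]\rangle\ge0$ reads

$$U\langle n_x(n_x-1)\rangle\le\mu\langle n_x\rangle+\sum_yJ_{xy}\langle a_x^\dagger a_y\rangle .$$

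Applied at the site of largest density, it bounds all densities by a constant. It then gives $\langle n_x^2\rangle\le C\langle n_x\rangle^{1/2}$ at every site.

For neighbours $x,y$, we expand $\langle[K',a_y^\dagger a_x]\rangle=0$ and drop non-negative terms. This yields

$$J_{xy}\langle n_y\rangle\le U\langle a_y^\dagger n_xa_x\rangle+\sum_zJ_{zy}\langle a_z^\dagger a_x\rangle\le C\langle n_x\rangle^{1/4}. \tag{16}$$

Next, removing the interactions of one atom shows that $E(N)\ge E(N-1)-2dJ$. The gap for holes therefore gives $\mu\ge\Delta-2dJ$.

Let $a^\dagger(g)$ create an atom in the constant orbital on a cube in $A$ of side $\ell=\lceil4dJ/\Delta\rceil$. The kinetic energy of this orbital is $-2dJ(1-1/\ell)$. After normal ordering, the Cauchy–Schwarz inequality gives

$$0\le\langle a(g)[K',a^\dagger(g)]\rangle\le-\Delta/2+C\max_{y\in\text{cube}}\langle n_y\rangle^{1/4}.$$

Every such cube thus contains a site of density at least $c$. Applying Eq. (16) a bounded number of times gives $\langle n_x\rangle\ge c$ for all $x\in\partial A$.

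**Coherence at the boundary.** Let $\tilde K\ge0$ be $K'$ minus its ground-state energy, and let $m_k=\langle Q\tilde K^kQ\rangle$. We have $[K',Q]=\frac{iJ}2\hat\jmath$ with $\hat\jmath=\sum_i1_{\partial A}(x_i)\sigma_i^y$. Hence

$$m_1=\frac J4\langle B^{(1)}\rangle,\qquad m_2=\frac{J^2}4\langle\hat\jmath^2\rangle,\qquad m_3=\frac{J^2}8\langle[\hat\jmath,[K',\hat\jmath]]\rangle .$$

Since $\sigma^y$ exchanges colours and $\zeta\ge0$, the cross terms in $\langle\hat\jmath^2\rangle$ are non-negative. Thus $\langle\hat\jmath^2\rangle\ge\sum_{x\in\partial A}\langle\nu_x\rangle\ge cS$.

The double commutator is a sum of $O(S)$ terms of degree at most four, so $m_3\le CS$. The Cauchy–Schwarz inequality $m_2^2\le m_1m_3$ now gives $\langle B^{(1)}\rangle_\zeta\ge bS$.

**Conclusion.** For any $N$-atom state $\chi$, we have $\langle K'\rangle_\chi\ge\langle K'\rangle_\zeta$ and $\langle K\rangle_\zeta\ge\langle K\rangle_\psi$. Together these give

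$$\langle H\rangle_\chi-E\ge\frac J2\big(bS-\langle B^{(1)}\rangle_\chi\big).$$

For $t\le1$, Eqs. (14) and (15) give $\langle B^{(1)}\rangle_{\chi_t}\le C_0S(\Phi+\sqrt\Phi)$. If $C_0(\Phi+\sqrt\Phi)\le b/2$, then $\varepsilon(t)\ge JbS/4$ on $[0,1]$, and Eq. (14) gives $\Phi\ge Jb$. Otherwise $\Phi$ is bounded below directly. In both cases $\Phi\ge c$, which completes the proof of Theorem 2. ∎

## 6 Discussion and outlook

We have shown that the parity of half the lattice is positive at all couplings, and that $-\ln\mathcal P$ is of the order of the perimeter throughout the Mott phase. This includes the unit filling used in experiments and requires neither perturbation theory nor the rotor approximation. In a stiff superfluid, $-\ln\mathcal P/S$ diverges at least logarithmically. The two scalings anticipated in Refs. [1,4] therefore separate Mott insulators from stiff superfluids.

Theorem 1 also gives an explicit bound for the fractional parities of Refs. [5,6]. In a Mott insulator, the variance estimate of Sec. 4.1 applied to $Q$ gives $\langle Q^2\rangle\le J\bar nS/\Delta$. Hence

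$$\liminf_{L\to\infty}G(\pi/\sqrt S)\ge\exp(-\pi^2J\bar n/2\Delta).$$

The proof of Theorem 1 uses only the mirror symmetry and an even atom number. It applies equally to chains, to open boundaries and to traps that are symmetric about a plane between two rows of sites. Eq. (2) can thus be tested directly with number-resolved images.

Some restriction on the region is needed for positivity at all couplings. For a single site at unit filling and $U\to0$, the probability of odd occupation minus that of even occupation tends to $-e^{-2}$ in a large lattice.

Three questions remain open here. The first is the perimeter law for regions with corners, to which the folding does not apply. The second is a derivation of the stiffness condition (3) from the Hamiltonian. The third is a lower bound on $\mathcal P$ in the superfluid that matches Theorem 3.
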